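\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\F{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\Av{\mathop{\mathbb E}}
\def\HH{{\rm H}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\sG{{\mathcal G}}
\def\sM{{\mathcal M}}
\def\sP{{\mathcal P}}
\def\sS{{\mathcal S}}
\def\sV{{\mathcal V}}
\def\sX{{\mathcal X}}
\def\sZ{{\mathcal Z}}
\def\Gal{{\rm Gal}}
\def\Ker{{\rm Ker}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Frob{{\rm Frob}}
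\def\Sel{{\rm Sel}}
\def\Kum{{\rm Kum}}
\def\inv{{\rm inv}}
\def\val{{\rm val}}
\def\discr{{\rm discr}}
\def\rk{{\rm rk}_2}
\def\tp{{\rm top}}
\def\CT{{\rm CT}}

\title{Archimedean and 2-primary approximation\\ on generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Assuming the finiteness of certain Shafarevich--Tate groups, Harpaz and
Skorobogatov proved the Hasse principle for Kummer varieties attached to
abelian varieties with a large Galois action on the 2-torsion. Under the
same assumptions we show that rational points are dense at the Archimedean
places, and that their closure at the places above 2 contains an explicit
non-empty open set. More generally, at any finite set of places that avoids
their auxiliary primes, local points can be approximated modulo an arbitrary
power of 2. The proof controls the local behaviour of a generator of the
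Mordell--Weil group in a family of quadratic twists of rank one.
\end{abstract}

\section{Introduction}

This paper is motivated by the conjecture that the rational points of a K3
surface over a number field $k$ are dense in the Brauer--Manin set
\cite[p.~484]{SZ}. For Kummer surfaces and their analogues in higher
dimension, the existence of rational points has been studied by
Swinnerton-Dyer's method in \cite{SSD,HS,Har,Mor23,MS}. These papers produce
Zariski dense sets of rational points, conditionally on the finiteness of
Shafarevich--Tate groups, but they do not approximate given local points.
We prove an approximation theorem which applies to all the varieties in the
main theorems of Harpaz and Skorobogatov \cite{HS} and of Morgan
\cite{Mor23}. The general statement is in the next section. Here we describe
what it says about the two families of surfaces of \cite{HS}.

Let $Y$ be a 2-covering of an abelian variety $A$, and let $X=\Kum(Y)$ be
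its Kummer variety. A point of $X(k_v)$ determines a point $y\in A(\bar k_v)$
up to sign. For $v$ above 2, let $X(k_v)^+$ be the set of points for which
$2^my\to 0$ as $m\to\infty$. This set is open and closed in $X(k_v)$, and it
is non-empty if $X(k_v)$ is. Put
$$X_{2\infty}^+=\prod_{v|\infty}X(k_v)\times\prod_{v|2}X(k_v)^+
\ \subset\ \prod_{v|2\infty}X(k_v).$$

\noindent{\bf Theorem A} {\em Let $g_1,g_2\in k[x]$ be quartic polynomials
with Galois group $S_4$, and let $E_i$ be the Jacobian of $y^2=g_i(x)$.
Suppose that both polynomials are integral at primes $w_1,w_2$ not dividing
$6$, and that $\val_{w_j}(\discr(g_i))=\delta_{ij}$. Assume that $\Sha\{2\}$
is finite for the quadratic twists of $E_1$ and $E_2$ of $2^\infty$-Selmer
rank $1$. Let $X$ be the Kummer surface $z^2=g_1(x)g_2(y)$, and suppose that
$X$ is everywhere locally soluble. Then the closure of $X(k)$ contains
$X_{2\infty}^+$. If $k=\Q$ and $E_1,E_2$ have good ordinary reduction at $2$,
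then $X(\Q)$ is dense in $X(\R)\times X(\Q_2)$.}

\medskip

For $k=\Q$ the finiteness assumed here is proved in the recent preprint
\cite{OA}, which Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} have applied
to the Hasse principle. Granting \cite{OA}, Theorem A is unconditional over
$\Q$. Our proofs do not use that preprint.

\medskip

\noindent{\bf Theorem B} {\em Let $f\in k[x]$ be a monic irreducible quintic,
integral at an odd prime $w$ with $\val_w(\discr(f))=1$, and let $A$ be the
Jacobian of $y^2=f(x)$. Assume that $\Sha\{2\}$ is finite for the quadratic
twists of $A$ of $2^\infty$-Selmer rank $1$. Let $X$ be the Kummer surface
given by a class in $\HH^1(k,A[2])$ unramified at $w$, possibly zero. If $X$
is everywhere locally soluble, then the closure of $X(k)$ contains
$X^+_{2\infty}$.}

\medskip

In both cases $X(k)$ is dense in $\prod_{v|\infty}X(k_v)$, so these surfaces
satisfy Mazur's conjecture on real density \cite{Maz}. For the split Kummer
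surfaces $\Kum(E_1\times E_2)$ that conjecture was studied by Kuwata and
Wang \cite{KW} and by Gvirtz-Chen \cite{Gv}. Swinnerton-Dyer \cite{SD} proved
2-adic density for three diagonal quartic surfaces. Results on $p$-adic
density for $\Kum(E\times E)$ are due to Pannekoek \cite{Pan} and to
Konstantinou, Navone and Spencer \cite{KNS}. These works start from explicit
curves or points on the surface. None are given in our situation, and our
argument is the same in every dimension.

Rational points of $X$ come from the quadratic twists $Y^\chi$ of $Y$.
Swinnerton-Dyer's method finds $\chi$ such that $Y^\chi$ has a rational point
and each simple factor of $A^\chi$ has rank one. If $A$ is simple, the
2-adic closure of $Y^\chi(k)$ has dimension one. To fill an open set we need
infinitely many twists, and we must control the localisations of their
generators modulo every power of 2.

Like Mazur and Rubin \cite{MR}, we twist by primes at which $A[2]$ has no
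local cohomology. This does not change the 2-Selmer group. The
$2^n$-Selmer groups of such a twist, with their localisation maps, are then
described by one 2-adic matrix of fixed size, a concrete form of a Selmer
complex \cite{Nek}. Its variation modulo 4 is essentially the variation of
the Cassels--Tate pairing, which was brought into this subject by Harpaz
\cite{Har} and computed for these twists by Morgan \cite{Mor23}. For the
higher digits we borrow an idea of Smith \cite{Smi}: an alternating sum over
a cube of twists can be governed by the Chebotarev density theorem even when
its terms are not. We deduce that the matrix varies freely enough for the
local conditions to be met one digit at a time. At the Archimedean places
we apply a transcendence theorem of Waldschmidt, much as in \cite{W94}. That
theorem needs a group of large rank, which we obtain by combining the
generators of many twists.

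We do not prove weak approximation in full. At a finite place we can
prescribe the pro-2 component of a point, but the only value to which we can
steer its prime-to-2 component is zero. Our general theorem also has a
parity hypothesis, which the auxiliary primes of \cite{HS} allow one to
satisfy.

The results are stated in Section \ref{s:main}, where Theorems A and B are
deduced from them. Section \ref{s:galois} contains the Galois theory, and
Section \ref{s:red} reduces everything to the case of an everywhere locally
soluble 2-covering. Duality is discussed in Section \ref{s:dual}. The matrix
is constructed in Section \ref{s:matrix}, and its distribution is studied in
Section \ref{s:equi}. In Section \ref{s:selmer} we find Selmer classes with
prescribed localisations, and Section \ref{s:proof} completes the proof.

\section{Main results}\label{s:main}

Let $k$ be a number field and $\Ga=\Gal(\bar k/k)$. For each place $v$ fix an
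embedding $\bar k\subset\bar k_v$, with decomposition group
$\Ga_v\subset\Ga$. Let $A=\prod_{i=1}^rA_i$ be a product of principally
polarised abelian varieties. Write $M_i=A_i[2]$, $M=A[2]$, $K=k(M)$ and
$G=\Gal(K/k)$.

Let $\alpha=\sum\alpha_i\in\HH^1(k,M)$ be represented by a cocycle
$a=\sum a_i$, and let $Y$ be the twist of $A$ by $a$ acting by translations.
The involution $-1$ descends to $Y$. The variety $X=\Kum(Y)$ is obtained by
blowing up its fixed points and taking the quotient. For a quadratic
character $\chi$ of $\Ga$, possibly trivial, we identify
\begin{align*}
A^\chi(k)&=\{y\in A(\bar k):\ \chi(\si)\si y-y=0\ \text{ for all }\si\in\Ga\},\\
Y^\chi(k)&=\{y\in A(\bar k):\ \chi(\si)\si y-y=a(\si)\ \text{ for all }\si\in\Ga\},
\end{align*}
and similarly over $k_v$. The $k_v$-points of $X$ outside the exceptional
divisor are the pairs $\pm y$, where $y\notin M$ lies in $Y^{\chi_v}(k_v)$
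for some quadratic character $\chi_v$ of $\Ga_v$.

We shall use three conditions:

\smallskip

{\bf (I)} the $G$-modules $M_i$ are simple and pairwise non-isomorphic, and
$\End_G(M_i)=\F_2$;

{\bf (II)} some element of $G$ fixes no non-zero element of $M$;

{\bf (III)} each $\alpha_i$ has non-zero restriction to $K$, that is,
$\alpha_i\notin\HH^1(G,M_i)$.

\smallskip

\noindent Let $\rk$ denote the corank of the $2^\infty$-Selmer group. Our
finiteness assumption is

\smallskip

{\bf (F)} $\Sha(A_i^\chi)\{2\}$ is finite for all $i$ and $\chi$ such that
$\rk(A_i^\chi)=1$.

\smallskip

Let $S_0$ consist of the Archimedean places, the places above 2 and the
places of bad reduction of $A$. Morgan \cite[Thm.~10.20]{Mor19} proved that
\begin{equation}\label{parity}
\text{$\rk(A_i^\chi)\bmod 2$ depends only on the restrictions
$\chi|_{\Ga_v}$ for $v\in S_0$;}
\end{equation}
see also \cite[\S2]{Mor23}. A {\em local datum} on a finite set of places $S$
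is a family $(\chi_v,y_v)_{v\in S}$ with $y_v\in Y^{\chi_v}(k_v)$. If
$S\supset S_0$, we call it {\em odd} when all the numbers $\rk(A_i^\chi)$ are
odd for one, hence for every, character $\chi$ with restrictions $\chi_v$.

We call a local datum {\em approximable} if the following holds. Let
$n\geq1$, let $\ell$ be an odd integer, and for each Archimedean $v\in S$ let
$O_v$ be a neighbourhood of 0 in $A^{\chi_v}(k_v)$. Then there are a
character $\chi$ with restrictions $\chi_v$, a point $y\in Y^\chi(k)$ and
signs $\eps_v=\pm1$ such that

\smallskip

(i) $y-\eps_vy_v\in 2^nA^{\chi_v}(k_v)$ for all $v\in S$, and
$2y\in\ell A^\chi(k)$;

(ii) $y-\eps_vy_v\in O_v$ for all Archimedean $v\in S$;

(iii) each $A_i^\chi(k)$ has rank 1, and the odd multiples of $y$ are Zariski
dense in $Y^\chi$.

\smallskip

\noindent The signs disappear on passing to $X$, and (iii) implies that
$X(k)$ is Zariski dense.

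\begin{theo}\label{t:main}
Assume {\rm (I), (II), (III)} and {\rm (F)}. If $X$ is everywhere locally
soluble, then every odd local datum is approximable.
\end{theo}

The hypotheses of \cite[Thm.~2.2]{HS} are as follows, where $K_i=k(M_i)$,
$G_i=\Gal(K_i/k)$ and $i=1,\ldots,r$:

\smallskip

(a) $M_i$ is a simple $G_i$-module with endomorphism ring $\F_2$;

(b) $\HH^1(G_i,M_i)=0$;

(c) some element of $G_i$ has one-dimensional coinvariants on $M_i$;

(d) some element of $G_i$ has trivial coinvariants on $M_i$;

(e) $G=\prod G_i$;

(f) there are distinct odd primes $w_1,\ldots,w_r$ such that, at $w_i$, the
reduction of $A_j$ is good for $j\neq i$, and that of $A_i$ is bad with
geometric component group of odd order;

(g) the maximal abelian subextension of $K_i/k$ is totally ramified at $w_i$.

\smallskip

\noindent Under these hypotheses neither (III) nor the parity condition is
needed.

\begin{theo}\label{t:HS}
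Assume {\rm (a)--(g)} and {\rm (F)}. Let $\alpha$ be any class unramified at
$w_1,\ldots,w_r$. If $X$ is everywhere locally soluble, then every local
datum on a finite set of places disjoint from $\{w_1,\ldots,w_r\}$ is
approximable.
\end{theo}

\begin{cor}\label{c:top}
Under the assumptions of Theorem \ref{t:HS}, the closure of $X(k)$ in
$\prod_{v|2\infty}X(k_v)$ contains the non-empty open set $X_{2\infty}^+$.
Under the assumptions of Theorem \ref{t:main}, this closure has non-empty
interior as soon as an odd local datum exists.
\end{cor}
{\em Proof.} For $v|2$ the group $A^{\chi_v}(k_v)$ is the product of an open
pro-2 group and a finite group of odd order. Thus the condition
$2^my_v\to0$ defines an open and closed subset of the compact space
$Y^{\chi_v}(k_v)$. This subset is non-empty if $Y^{\chi_v}(k_v)$ is, as one
sees on translating by a point of odd order. There are finitely many
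$\chi_v$, so $X(k_v)^+$ is open, closed and non-empty.

Take an approximable datum with $2^my_v\to0$ for $v|2$. At these places
$2y_v$ is divisible by $\ell$, so (i) gives
$y-\eps_vy_v\in2^n\ell A^{\chi_v}(k_v)$. These subgroups form a basis of
neighbourhoods of 0. Together with (ii) this shows that $\eps_vy$ can be made
arbitrarily close to $y_v$ for all $v|2\infty$. The first statement follows,
because the complement of the exceptional divisor is dense in $X(k_v)$. The
second follows because oddness depends only on the characters $\chi_v$. $\Box$

\medskip

\noindent{\bf Remarks} 1. The conclusion of \cite[Thm.~2.2]{HS} is the
Zariski density of $X(k)$, under the hypotheses of Theorem \ref{t:HS} and the
further assumption that all $\alpha_i$ are non-zero.

\smallskip

\noindent 2. Theorem \ref{t:main} makes no assumption on $\HH^1(G,M)$, and
allows $G={\rm Sp}_{2g}(\F_2)$. The hypotheses of the main theorem of
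\cite{Mor23} include (I), (II), (III) and (F) with $r=1$, and the first step
of its proof produces an odd local datum. So Corollary \ref{c:top} applies to
those varieties as well.

\smallskip

\noindent 3. Assumption (F) is used only in Section \ref{s:proof}. The
underlying statement about Selmer groups, Theorem \ref{t:selmer}, is
unconditional.

\medskip

\noindent{\em Proof of Theorems A and B.} Conditions (a)--(g) are verified
for these surfaces in \cite[\S2]{HS}, as is the fact that the class in
Theorem A is unramified at $w_1$ and $w_2$. So Corollary \ref{c:top} applies.
For the last assertion of Theorem A, note that an ordinary elliptic curve over
$\F_2$ has Frobenius trace $\pm1$, and hence has 8 points over $\F_4$. Thus
$E_1$ and $E_2$ have no non-zero point of odd order over any quadratic
extension of $\Q_2$, and $X(\Q_2)^+=X(\Q_2)$. $\Box$

\section{Galois theory of cocycles}\label{s:galois}

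From now on we assume (I) and (II). Let $e:M\times M\to\F_2$ be the sum of
the Weil pairings on the $M_i$. We identify $\mu_2$ and $\frac12\Z/\Z$ with
$\F_2$. All cochains are continuous.

Let $\Ga^{(2)}\subset\Ga$ be the common kernel of all quadratic characters,
and put $\Ga'=\Ga_K\cap\Ga^{(2)}$, where $\Ga_K=\Gal(\bar k/K)$. Call
$\si\in\Ga$ {\em silent} if $\si-1$ is invertible on $M$. The square of a
silent element is silent, so we can fix a silent $\si_0\in\Ga^{(2)}$.

Call a finite $\Ga$-module $N$ {\em admissible} if its composition factors
are among the $M_i$. Then $\si_0-1$ is invertible on $N$. Hence each class in
$\HH^1(k,N)$ contains a unique cocycle vanishing at $\si_0$, and {\em we
identify the class with this cocycle}. In particular, we take $a(\si_0)=0$.

Let $\psi_1,\ldots,\psi_s:\Ga\to\F_2$ be characters, where $s\geq0$. Put
$$\La=\F_2[t_1,\ldots,t_s]/(t_1^2,\ldots,t_s^2),\qquad
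\chi_\La=\prod_{l=1}^s(1+\psi_lt_l):\Ga\to\La^*.$$
Let $I$ be the maximal ideal of $\La$, and let $\tp:\La\to\F_2$ be the
coefficient of $t_1\cdots t_s$. Let $M_{i,\La}$ be $M_i\otimes\La$ with the
Galois action twisted by $\chi_\La$. This module is admissible. Since
$\chi_\La^2=1$, it carries the perfect invariant pairing
$$e(m\otimes\lambda,m'\otimes\lambda')=e(m,m')\,\tp(\lambda\lambda').$$
A {\em lift} of a class in $\HH^1(k,M_i)$ is a class in $\HH^1(k,M_{i,\La})$
which reduces to it modulo $I$. Let $F$ be the field cut out by
$\psi_1,\ldots,\psi_s$. For $s=0$ the next lemma is a variant of
\cite[Prop.~3.2]{HS}.

\begin{lem}\label{l:image}
Suppose that $\psi_1,\ldots,\psi_s$ are linearly independent on $\Ga_K$. For
each $i$ let $H_i\subset\HH^1(k,M_i)$ be a subspace with a basis
$h_{i1},\ldots,h_{in_i}$ whose elements have lifts $\tilde h_{il}$. Then these
lifts are linearly independent over $\La$.

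Moreover, fix $i$ and let $f\in H_i^*$, $m\in M_i$ and $\rho\in\La$. Assume
that $\rho\in I$, or that $f$ vanishes on $H_i\cap\HH^1(G,M_i)$. Then there
is $\si\in\Ga_{KF}$ such that, for all $l$,
$$\tilde h_{il}(\si)=f(h_{il})\,m\otimes\rho,\qquad
\tilde h_{i'l}(\si)=0\quad\text{for }i'\neq i.$$
\end{lem}
{\em Proof.} A non-trivial relation over $\La$, multiplied by a suitable
monomial, becomes a non-trivial relation with coefficients in
$\F_2t_1\cdots t_s$. This would be a relation between the $h_{il}$, so the
first statement holds.

We have $\Gal(KF/k)=G\times\Delta$, where $\Delta=\Gal(F/k)$, and $\chi_\La$
identifies $\La$ with $\F_2[\Delta]$. The cocycles $\tilde h_{il}$ define a
homomorphism $\Ga_{KF}\to\bigoplus_iM_i\otimes\La^{n_i}$ whose image is stable
under $G\times\Delta$. By (I) this image is $\bigoplus_iM_i\otimes J_i$ for
some $\La$-submodules $J_i\subset\La^{n_i}$. We must show that
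$(f(h_{il})\rho)_l\in J_i$.

Let $(\lambda_l)$ be orthogonal to $J_i$ for the perfect pairing
$\tp(\sum\lambda_l\lambda'_l)$. As $J_i$ is a $\La$-module, we have
$\sum\lambda_l\lambda'_l=0$ for all $(\lambda'_l)\in J_i$. So the cocycle
$\tilde h=\sum\lambda_l\tilde h_{il}$ factors through $G\times\Delta$. For
$\delta\in\Delta$ and $g\in G\times\Delta$ we have
$(g-1)\tilde h(\delta)=(\delta-1)\tilde h(g)$. Taking $g=\si_0$ gives
$\tilde h(\delta)=0$. Hence $\tilde h$ factors through $G$, and
$I\tilde h=0$. By linear independence $\lambda_l=b_lt_1\cdots t_s$ with
$b_l\in\F_2$, and then $\sum b_lh_{il}\in\HH^1(G,M_i)$. Therefore
$$\tp\Big(\sum\lambda_lf(h_{il})\rho\Big)
=f\Big(\sum b_lh_{il}\Big)\cdot(\rho\bmod I)=0.\qquad\Box$$

If (III) holds, the case $s=0$ gives $a(\Ga_K)=M$. For $\tau\in\Ga_K$ the
commutator $[\si_0,\tau]$ lies in $\Ga'$, and $a$ sends it to
$(\si_0-1)a(\tau)$. Thus (III) implies
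\begin{equation}\label{onto}
a(\Ga')=M.
\end{equation}

\section{Everywhere locally soluble twists}\label{s:red}

\begin{lem}\label{l:PT}
Let $N$ be $\F_2$ or $M_i$. Let $\Sigma\supset S_0$ be a finite set of places,
let $\delta_v\in\HH^1(k_v,N)$ for $v\in\Sigma$, and let $\p\notin\Sigma$ be a
prime with $N/(\Frob_\p-1)=\F_2$. Suppose that for each $h\in\HH^1(k,N)$
unramified outside $\Sigma$, the image of $h(\Frob_\p)$ in this quotient is
$\sum_{v\in\Sigma}\inv_v(\delta_v\cup h)$. Then there is a class in
$\HH^1(k,N)$ which restricts to the $\delta_v$, is ramified at $\p$, and is
unramified outside $\Sigma\cup\{\p\}$.
\end{lem}
{\em Proof.} The space $\HH^1(k_\p,N)$ has dimension 2, and the unramified
line is its own orthogonal complement. Choose a ramified class $\delta_\p$.
Consider the linear form $\sum_{v\in\Sigma\cup\{\p\}}\inv_v(\delta_v\cup h)$
on the classes $h$ unramified outside $\Sigma\cup\{\p\}$. By assumption it
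vanishes when $h$ is unramified at $\p$. So it vanishes identically after we
add a suitable unramified class to $\delta_\p$. Now apply the Poitou--Tate
exact sequence \cite[Thm.~I.4.10]{ADT}. $\Box$

\medskip

The next lemma replaces the fibration argument of \cite[Prop.~6.1]{HS}.

\begin{lem}\label{l:fibr}
Assume {\rm (III)}, and suppose that $X$ is everywhere locally soluble. For
any local datum $(\chi_v,y_v)_{v\in S}$ there is a character $\chi$ with
restrictions $\chi_v$ such that $\alpha\in\Sel_2(A^\chi)$.
\end{lem}
{\em Proof.} Extend the datum so that $S$ contains $S_0$ and the places where
$\alpha$ is ramified. Choose $\si\in\Ga$ such that
$h(\si)=\sum_{v\in S}\inv_v(\chi_v\cup h)$ for all $h\in\HH^1(k,\F_2)$
unramified outside $S$. By (\ref{onto}) we can multiply $\si$ by an element
of $\Ga'$ to obtain $a(\si)=0$. Chebotarev's theorem gives a prime
$\p\notin S$ whose Frobenius is conjugate to $\si$ on the finite extension
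cut out by $M$, $a$ and these characters. Let $\chi$ be given by Lemma
\ref{l:PT}. The Selmer condition for $\alpha$ holds at $v\in S$ because of
$y_v$. It holds at $\p$ because $\alpha$ restricts to zero there. At all
other places $\alpha$ is unramified and $A^\chi$ has good reduction. $\Box$

\begin{prop}
Theorem \ref{t:main} implies Theorem \ref{t:HS}.
\end{prop}
{\em Proof.} Conditions (a), (d), (e) imply (I) and (II). By
inflation-restriction, (a), (b), (e) give $\HH^1(G,M_i)=0$. Thus (III) says
that all $\alpha_i$ are non-zero. Since $\alpha$ is unramified at $w_j$,
condition (f) gives $Y(k_{w_j})\neq\emptyset$, see the proof of
\cite[Prop.~6.1]{HS}. Extend the datum to a set $S$ containing $S_0$ and the
places where $\alpha$ is ramified, taking each $\chi_{w_j}$ to be trivial. We
are free to change the datum at the $w_j$.

We first reduce to the case when (III) holds. Suppose, say, that
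$\alpha_1=0$. The first component of $y_v$ then lies in $A_1^{\chi_v}(k_v)$.
Let $\delta_v\in\HH^1(k_v,M_1)$ be its image under the Kummer map. We can
arrange that all $\delta_{w_j}$ are zero. Adding to $S$ a prime split in $K$,
we can also arrange that some $\delta_v$ is non-zero. By (c), (d), (e) there
is $\si\in\Ga$ with $M_1/(\si-1)=\F_2$ and $M_i^\si=0$ for $i>1$. Evaluation
at $\si$ is a linear form on the classes in $\HH^1(k,M_1)$ unramified outside
$S$. By Lemma \ref{l:image} with $s=0$, multiplying $\si$ by elements of
$\Ga_K$ produces every linear form. So Chebotarev's theorem and Lemma
\ref{l:PT} give a class $\alpha_1'\neq0$ with restrictions $\delta_v$,
ramified at exactly one prime $\p\notin S$. Here $\HH^1(k_\p,M_1)$ has
dimension 2, and $\HH^1(k_\p,M_i)=0$ for $i>1$.

There are quadratic forms $q_v$ on the groups $\HH^1(k_v,M_1)$ which refine
the local pairings, vanish on the Kummer image of every quadratic twist of
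$A_1$, and have sum zero on global classes, see \cite[\S4]{PR} and
\cite[\S\S4, 10]{Mor19}. It follows that $q_\p(\alpha_1')=0$. The form $q_\p$
has at most two isotropic lines. These are the unramified line and the Kummer
image of a ramified twist, which are distinct by \cite[Lemma 4.3]{HS}. So
$\alpha_1'$ restricts to an element of the second line.

Let $Y'$ be the 2-covering given by $\alpha+\alpha_1'$. This class is
unramified at the $w_j$, and we have shown that $\Kum(Y')$ is everywhere
locally soluble. Doubling the first coordinate gives a map $Y'\to Y$, and our
datum lifts to $Y'$. If the lifted datum is approximable, so is the original
one. Repeating this step, we can assume (III).

Take $\chi$ as in Lemma \ref{l:fibr}. It is trivial at the $w_j$, so $A^\chi$
satisfies (a)--(g). Replacing $A$ by $A^\chi$ and enlarging $S$, we can assume
that $\alpha\in\Sel_2(A)$, that $S\supset S_0$, and that all $\chi_v$ are
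trivial. Iterating \cite[Lemma 7.1, Prop.~7.2]{HS} gives a character $\chi'$,
trivial at the places of $S_0\setminus\{w_1,\ldots,w_r\}$, with
$\Sel_2(A_i^{\chi'})=\{0,\alpha_i\}$ for all $i$. The Cassels--Tate pairing is
alternating by \cite[Prop.~5.2]{HS}, so $\rk(A_i^{\chi'})=1$. At each $w_j$
replace the datum by the restriction of $\chi'$ and a point of
$Y^{\chi'}(k_{w_j})$. The new datum is odd by (\ref{parity}), so Theorem
\ref{t:main} applies. $\Box$

\medskip

The rest of the paper proves Theorem \ref{t:main}, so we assume (III). By
Lemma \ref{l:fibr} we can replace $A$ by a twist, and then enlarge $S$, so that
\begin{center}
\em $\alpha\in\Sel_2(A)$, all $\chi_v$ are trivial, $S\supset S_0$, and the
$S$-class group of $k$ is trivial.
\end{center}
The datum is now a family of points $y_v\in Y(k_v)$, $v\in S$. It is odd if
and only if all $\rk(A_i)$ are odd. We shall not use oddness before Theorem
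\ref{t:selmer}.

\section{Duality and Cassels--Tate pairing}\label{s:dual}

Let $\sP$ be the set of primes outside $S$ with silent Frobenius. Let $\sG$ be
the Galois group of the maximal extension of $k$ unramified outside
$S\cup\sP$. If $N$ is admissible and $\p\in\sP$, then $\HH^j(k_\p,N)=0$ for
all $j$. For $N=M_i$ this follows from local duality and the Euler
characteristic formula, and the general case follows by d\'evissage. In
particular, the elements of
$$H=\HH^1(\sG,M)=\bigoplus H_i,\qquad H_i=\HH^1(\sG,M_i),$$
are unramified outside $S$, so $H$ is finite. It contains $\HH^1(G,M)$ and
$\sS=\Sel_2(A)=\bigoplus\sS_i$.

Let $\sV$ be the countable $\F_2$-vector space of characters
$\psi:\sG\to\F_2$ that vanish on $\Ga_v$ for all $v\in S$. A non-zero element
of $\sV$ is ramified at some prime outside $S$, so it is non-zero on $\Ga_K$.
Applying Lemma \ref{l:PT} to the primes whose Frobenius is close to $\si_0$,
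we find a set of primes $\p$ of positive density for which some $\psi\in\sV$
is ramified exactly at $\p$. In particular, $\sV$ is infinite.

Write $A^\psi$ for the twist of $A$ by $(-1)^\psi$. For $\psi\in\sV$, the
group $\Sel_{2^n}(A^\psi)$ consists of the classes in
$\HH^1(\sG,A^\psi[2^n])$ which lie in the Kummer image of
$A^\psi(k_v)=A(k_v)$ for every $v\in S$. Thus $\Sel_2(A^\psi)=\sS$.

Let $N$ be an admissible $\sG$-module with a perfect invariant pairing
$e:N\times N\to\F_2$. Let $Z_c(N)$ be the group of pairs $(c,(b_v)_{v\in S})$,
where $c\in Z^2(\sG,N)$, $b_v\in C^1(\Ga_v,N)$ and $db_v=c|_{\Ga_v}$. Let
$\HH^2_c(N)$ be its quotient by the pairs $(d\xi,(\xi|_{\Ga_v}+dm_v))$ with
$\xi\in C^1(\sG,N)$ and $m_v\in N$. Poitou--Tate duality says that
\begin{equation}\label{pairing}
\langle(c,(b_v)),h\rangle=\sum_{{\rm all}\ v}\inv_v(b_v\cup h-\eta|_{\Ga_v})
\end{equation}
is a perfect pairing $\HH^2_c(N)\times\HH^1(\sG,N)\to\F_2$. Here
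$\eta\in C^2(\Ga,\bar k^*)$ satisfies $d\eta=c\cup h$. For $v\notin S$ we take
any $b_v$ with $db_v=c|_{\Ga_v}$, inflated from the unramified quotient of
$\Ga_v$ if $v\notin\sP$. The sum is finite. It does not depend on these
choices, nor on the choice of decomposition groups outside $S$. To compare
this with \cite[Thm.~I.4.10]{ADT}, note that $\HH^2_c(N)$ is an extension of
$\Sha^2(\sG,N)$ by the cokernel of
$\HH^1(\sG,N)\to\bigoplus_{v\in S}\HH^1(k_v,N)$. Formula (\ref{pairing})
induces the sum of the local pairings on this cokernel, and the usual pairing
between $\Sha^2$ and $\Sha^1$.

The computation in the following proof is a form of Morgan's formula for the
variation of the Cassels--Tate pairing \cite[\S3]{Mor23}.

\begin{lem}\label{l:var}
Let $x,h\in\HH^1(\sG,N)$, and suppose that $x\cup h=d\gamma$ for some
$\gamma\in C^1(\Ga,\F_2)$. Assume that $\langle(\psi\cup x,0),h\rangle=0$ for
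all $\psi\in\sV$. Then

{\rm (1)} $\gamma(\tau)=0$ for every $\tau\in\Ga'$ with $x(\tau)=0$;

{\rm (2)} $e(x(\si),h(\tau))=e(x(\tau),h(\si))$ for all $\si,\tau\in\Ga_K$
that act trivially on $N$.
\end{lem}
{\em Proof.} By assumption, for all $\si,\tau\in\Ga$ we have
\begin{equation}\label{gamma}
\gamma(\si\tau)=\gamma(\si)+\gamma(\tau)+e(x(\si),\si h(\tau)).
\end{equation}
Let $L\supset K$ be a finite Galois extension of $k$ such that $x$, $h$,
$\gamma$ and the action on $N$ factor through $\Gal(L/k)$. Let $\Sigma$
consist of $S$ and the primes ramified in $L$.

Let $\si\in\Ga^{(2)}$ be silent with $x(\si)=0$. Choose $\p\notin\Sigma$, and a
decomposition group at $\p$, such that $\Frob_\p$ agrees with $\si$ on $L$ and
on all quadratic extensions unramified outside $\Sigma$. Lemma \ref{l:PT}
gives $\psi\in\sV$ which is trivial at the places of $\Sigma$ and ramified
exactly at $\p$. The cocycle $x$ vanishes on $\Ga_\p$. So in (\ref{pairing})
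we can take $\eta=\psi\cup\gamma$, and $b_v=0$ for $v\in\Sigma\cup\{\p\}$. The
terms at $v\in\Sigma$ are zero. So are the terms outside $\Sigma\cup\{\p\}$,
where all the cochains can be taken unramified. On $\Ga_\p$ the cochain
$\gamma$ is an unramified character, so the remaining term is
$\inv_\p(\psi\cup\gamma)=\gamma(\si)$. Thus $\gamma(\si)=0$.

Applying this to $\si_0$ and $\tau\si_0$, and using (\ref{gamma}), we get (1).
For $\si,\tau$ as in (2), the commutator $[\si,\tau]$ lies in $\Ga'$ and is
killed by $x$. Applying (\ref{gamma}) to $\si\tau=[\si,\tau]\tau\si$ gives
$\gamma([\si,\tau])=e(x(\si),h(\tau))+e(x(\tau),h(\si))$. So (2) follows from
(1). $\Box$

\medskip

Let $\CT$ be the Cassels--Tate pairing on $\Sha(A_i^\psi)\{2\}$ defined by the
principal polarisation. We use the same notation for its pull-back to Selmer
groups. It is antisymmetric, and its kernel is the maximal divisible subgroup.
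Moreover, there is a class $c_i\in\HH^1(G,M_i)\cap\sS_i$, independent of
$\psi$, such that
\begin{equation}\label{PS}
\CT(x,x)=\CT(x,c_i)\quad\text{for all }x.
\end{equation}
This is \cite[Thm.~5]{PS}; see \cite[\S2]{Mor23} for the stated properties of
$c_i$.

\begin{lem}\label{l:par}
For $n\geq2$, the number of factors $\Z/2^n$ in a decomposition of
$\Sel_{2^n}(A_i^\psi)$ into cyclic groups is congruent to $\rk(A_i^\psi)$
modulo $2$.
\end{lem}
{\em Proof.} Since $M^\Ga=0$, this group is the $2^n$-torsion of the
$2^\infty$-Selmer group. The latter is the sum of a divisible group and a
finite group $B$ on which $\CT$ is perfect. For $m\geq2$ the form
$2^{m-1}\CT$ on $B[2^m]/(B[2^{m-1}]+2B[2^{m+1}])$ is perfect and alternating.
So $\Z/2^m$ occurs in $B$ an even number of times. $\Box$

\section{Selmer matrices}\label{s:matrix}

All choices in this section are made for each $A_i$ separately. Thus every
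module and map is a direct sum over $i$, and we denote the summands by a
subscript $i$. A bar denotes reduction modulo 2.

Let $T=\varprojlim A[2^n]$. For $v\in S$ let $U_v\subset Z^1(\Ga_v,T)$ consist
of the cocycles whose class lies in the Kummer image of
$\varprojlim A(k_v)/2^n$. This is a free $\Z_2$-module of finite rank. It is
saturated in $C^1(\Ga_v,T)$, because the quotient of $\HH^1(k_v,T)$ by the
Kummer image is the Tate module of $\HH^1(k_v,A)$, which is torsion-free.
Thus $U_v/2^n$ is the group of cocycles in $Z^1(\Ga_v,A[2^n])$ that satisfy
the Selmer condition. Put $U=\bigoplus_{v\in S}U_v$, and let $U^0\subset U$ be
the submodule of families of coboundaries. Define
$$C^1=\{\xi\in C^1(\sG,T):\xi(\si_0)=0\},\qquad
C^2=C^2(\sG,T)\oplus\bigoplus_{v\in S}C^1(\Ga_v,T)\ \supset U,$$
and let $D:C^1\to C^2$ send $\xi$ to $(d\xi,(\xi|_{\Ga_v}))$. Then
$\bar D^{-1}(\bar U)=\sS$.

The modules $C^1$ and $C^2$ are torsion-free and 2-adically complete. In such
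a module any lift of a basis modulo 2 is a topological basis. So we can choose
decompositions into closed submodules
$$C^1=P\oplus P',\qquad C^2=DP'\oplus U\oplus Q\oplus Q',$$
with $D$ injective on $P'$, such that
$$\bar P=\sS,\qquad \bar D\bar P'\oplus\bar U\oplus\bar Q=Z_c(M).$$
Any 1-cochain on $\sG$ is the sum of an element of $C^1$ and a coboundary.
Hence (\ref{pairing}) gives a surjection
\begin{equation}\label{kappa}
\kappa:\bar U\oplus\bar Q\to H^*,\qquad
\Ker\kappa=\bar D\sS+(\text{the image of }U^0)\ \subset\bar U.
\end{equation}
By local duality the annihilator of $\kappa(\bar U)$ in $H$ is $\sS$. So
$\kappa$ identifies $\bar Q$ with $\sS^*$, and $P_i$ and $Q_i$ are free of the
same finite rank. We also write $\kappa$ for the induced map on $U\oplus Q$.
Put
$$\sM=\bigoplus_i\Hom(P_i,U_i\oplus Q_i).$$
To $\Theta\in\sM$ we attach the bilinear form
$[\Theta](x,h)=\kappa(\bar\Theta x)(h)$ on $\sS\times H$. The map
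$\Theta\mapsto[\Theta]$ is a surjection from $\sM$ onto
$\bigoplus_i(\sS_i\otimes H_i)^*$.

Now let $R$ be a commutative local $\Z_2$-algebra, finitely generated as a
module, with maximal ideal $\m$ and residue field $\F_2$. A subscript $R$
denotes the tensor product with $R$. Let $\chi:\sG\to R^*$ be a character
which is trivial on $\Ga_v$ for $v\in S$. Twisting the action on $T_R$ by
$\chi$ gives a differential $d_\chi$ and a map $D_\chi:C^1_R\to C^2_R$
congruent to $D$ modulo $\m$. These modules are $\m$-adically complete, so
$D_\chi$ is injective on $P'_R$ and
$$C^2_R=D_\chi P'_R\oplus U_R\oplus Q_R\oplus Q'_R.$$
Let $\pi_\chi$ be the resulting projection onto $U_R\oplus Q_R$. We define the
{\em Selmer matrix}
$$\Psi_\chi=\pi_\chi D_\chi:P_R\to U_R\oplus Q_R,$$
and write $\Phi_\chi:P_R\to Q_R$ for its second component. The construction
commutes with change of $R$. Modulo $\m$ the map $\Psi_\chi$ is
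$\bar D:\sS\to\bar U$.

\begin{lem}\label{l:ker}
The projection $C_R^1\to P_R$, $\xi\mapsto u$, induces a bijection from
$D_\chi^{-1}(U_R)$ to $\Ker\Phi_\chi$. For such $\xi$ we have
$D_\chi\xi=\Psi_\chi u$.
\end{lem}
{\em Proof.} For each $u\in P_R$ there is a unique $\xi\in u+P'_R$ such that
$D_\chi\xi\in U_R\oplus Q_R\oplus Q'_R$, and then
$D_\chi\xi=\Psi_\chi u+q'$ with $q'\in Q'_R$. It remains to show that
$\Phi_\chi u=0$ implies $q'=0$. The map
$$D'_\chi(c,(b_v))=(d_\chi c,(c|_{\Ga_v}-db_v))$$
kills $D_\chi\xi$ and $U_R$, so it kills $q'$. Its reduction modulo $\m$ has
kernel $Z_c(M)$, and hence is injective on $\bar Q'$. So $D'_\chi$ is injective
on each graded piece $\bar Q'\otimes\m^l/\m^{l+1}$, and therefore on $Q'_R$.
$\Box$

\medskip

For $\psi\in\sV$ take $R=\Z_2$ and $\chi=(-1)^\psi$, and write $D_\psi$,
$\Psi(\psi)\in\sM$ and $\Phi(\psi)$ for the resulting maps. Lemma \ref{l:ker}
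with $R=\Z/2^n$ gives
\begin{equation}\label{sel}
\Sel_{2^n}(A_i^\psi)\cong\Ker(\Phi_i(\psi)\bmod2^n).
\end{equation}
In particular, $\Ker\Phi_i(\psi)$ has rank $\rk(A_i^\psi)$.

\begin{lem}\label{l:CT}
Let $u\in P$ with $\bar u=a$, let $z\in U$, and suppose that
$\Psi(\psi)u\equiv z\bmod2^j$, where $j\geq1$. Put
$\omega=\kappa(2^{-j}(\Psi(\psi)u-z))\in H^*$. Then for every $i$ we have
$\omega(a_i+c_i)=0$ if $j=1$, and $\omega(a_i)=0$ if $j\geq2$.
\end{lem}
{\em Proof.} Take $\xi\in u+P'$ with $D_\psi\xi=\Psi(\psi)u+q'$, where
$q'\in Q'$. By Lemma \ref{l:ker} we have $q'\in2^jQ'$, and $\xi\bmod2^j$ is an
element $\sum\xi_i$ of $\Sel_{2^j}(A^\psi)$ that reduces to $a$. The reduction
of $2^{-j}(D_\psi\xi-z)$ lies in $Z_c(M)$, so it has no component in
$\bar Q'$. Hence for $h\in\sS_i$ we have
$$\omega(h)=\big\langle\big(2^{-j}d_\psi\xi,\,
(2^{-j}(\xi|_{\Ga_v}-z_v))\big),\,h\big\rangle,$$
where the $z_v$ are the components of $z$. For $v\notin S$ we can also take
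$b_v$ in (\ref{pairing}) to be $2^{-j}(\xi|_{\Ga_v}-z_v)$, with $z_v$ a local
Kummer cocycle congruent to $\xi$ modulo $2^j$. The right hand side is then
the definition of $\CT(\xi_i,h)$ by means of the Weil pairing
\cite[\S12.2]{PS}. If $j=1$, then $\xi_i=a_i$ and we apply (\ref{PS}). If
$j\geq2$, then $a_i$ and $2^{j-1}\xi_i$ have the same image in
$\Sha(A_i^\psi)$. Thus $\omega(a_i)=2^{j-1}\CT(\xi_i,\xi_i)$, which is zero by
antisymmetry. $\Box$

\medskip

We now compute the iterated differences of $\Psi:\sV\to\sM$. Write
$(\partial_\psi\Psi)(\psi_0)=\Psi(\psi_0+\psi)-\Psi(\psi_0)$.

\begin{prop}\label{p:diff}
Let $\psi_1,\ldots,\psi_s\in\sV$, where $s\geq0$, and let $\La$ and $\chi_\La$
be as in Section \ref{s:galois}. Suppose that $\Psi$ is constant modulo
$2^{s+1}$ on some coset of the span of $\psi_1,\ldots,\psi_s$. For
$\psi_0,\psi\in\sV$ put
$$\Theta=2^{-s-1}(\partial_\psi\partial_{\psi_1}\cdots
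\partial_{\psi_s}\Psi)(\psi_0).$$
Then $\Theta\in\sM$, and $\bar\Theta$ does not depend on $\psi_0$. Any
$x\in\sS_i$ and $h\in H_i$ have lifts
$\tilde x,\tilde h\in\HH^1(\sG,M_{i,\La})$, independent of $\psi_0$ and
$\psi$, such that
$$[\Theta](x,h)=\langle(\psi\cup\tilde x,0),\tilde h\rangle.$$
If $s\geq1$, then $\tilde x\cup\tilde h=0$ in $\HH^2(k,\F_2)$.
\end{prop}
{\em Proof.} Take
$$R=\Z_2[t,t_1,\ldots,t_s]/(t^2+2t,\,t_1^2+2t_1,\ldots,t_s^2+2t_s),\qquad
\chi=(-1)^{\psi_0}(1+t)^\psi\prod_l(1+t_l)^{\psi_l}.$$
Expand $\Psi_\chi$ in square-free monomials. Specialising the variables to 0
and $-2$, we see that the coefficient of a monomial of degree $j$, multiplied
by $(-2)^j$, is the corresponding $j$-fold difference of $\Psi$ at $\psi_0$.
In particular, $\Theta\in\sM$. Modulo 2 the ring $R$ becomes $\La[t]/(t^2)$,
and $\chi$ becomes $\chi'=(1+\psi t)\chi_\La$, which does not involve
$\psi_0$. Thus $\bar\Theta$ is the coefficient of $tt_1\cdots t_s$ in
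$\Psi_{\chi'}$. Taking $\psi_0$ in the given coset, we also see that the
non-constant terms of $\Psi_{\chi_\La}$ vanish:
\begin{equation}\label{flat}
\Psi_{\chi_\La}=\bar D\otimes1:\ \sS\otimes\La\to\bar U\otimes\La.
\end{equation}

By (\ref{flat}) and Lemma \ref{l:ker}, the class $x$ has a lift
$\tilde x\in x+P'_\La$ with $D_{\chi_\La}\tilde x=\bar Dx\otimes1$. The formula
for the twisted differential gives
$D_{\chi'}\tilde x=\bar Dx\otimes1+t(\psi\cup\tilde x,0)$. Hence
\begin{equation}\label{step}
\Psi_{\chi'}x=\pi_{\chi'}D_{\chi'}\tilde x
=\bar Dx\otimes1+t\,\pi_{\chi_\La}(\psi\cup\tilde x,0).
\end{equation}

Let $\varphi_h:C^2_\La\to\F_2$ be the composition of $\pi_{\chi_\La}$ with the
form $w\otimes\lambda\mapsto\kappa(w)(h)\tp(\lambda)$. By (\ref{step}) we have
$[\Theta](x,h)=\varphi_h(\psi\cup\tilde x,0)$. The form $\varphi_h$ kills
$D_{\chi_\La}P'_\La$ by definition. By (\ref{kappa}) and (\ref{flat}) it also
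kills $D_{\chi_\La}P_\La$ and the local coboundaries. So it induces a linear
form on $\HH^2_c(M_{i,\La})$. By duality this form is
$\langle\,\cdot\,,\tilde h\rangle$ for some
$\tilde h\in\HH^1(\sG,M_{i,\La})$. For $\zeta\in Z_c(M_i)$ we have
$\varphi_h(t_1\cdots t_s\zeta)=\langle\zeta,h\rangle$, so $\tilde h$ is a lift
of $h$.

Finally, let $s\geq1$. For $v\in S$ the cocycle $\tilde x|_{\Ga_v}$ lies in
$\bar U_v\otimes1$. Since $\tp(1)=0$, we get
$\inv_v(\tilde x\cup\tilde h)=\varphi_h(\tilde x|_{\Ga_v})=0$. At the other
places both classes are unramified or zero. So $\tilde x\cup\tilde h$ is
locally trivial everywhere, and hence is trivial. $\Box$

\section{Distribution of Selmer matrices}\label{s:equi}

Write $\sV$ as an increasing union of finite subgroups $\sV_m$. The space
$\sM$ is compact. After passing to a subsequence, the images under $\Psi$ of
the uniform measures on $\sV_m$ converge weakly to a probability measure
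$\mu$ on $\sM$. Let $\Omega$ be its support. Densities of subsets of $\sV$
will be taken along the sequence $\sV_m$. For any point of $\Omega$ and any
$n$, the set of $\psi$ such that $\Psi(\psi)$ is congruent to this point
modulo $2^n$ has positive density.

For $f,f'\in H_i^*\subset H^*$, let $f\wedge f'$ be the form
$(x,h)\mapsto f(x)f'(h)+f'(x)f(h)$ on $\sS\times H$.

\begin{prop}\label{p:move}
Let $j\geq2$ and $f,f'\in H_i^*$. If $j=2$, assume that $f$ vanishes on
$\HH^1(G,M_i)$. Then for every $\Psi^0\in\Omega$ there is $\Theta\in\sM$ such
that $[\Theta]=f\wedge f'$ and $\Psi^0+2^j\Theta\in\Omega$.
\end{prop}
{\em Proof.} Let $\sM_j$ be the open subgroup $\{2^j\Theta:[\Theta]=0\}$ of
$\sM$, and choose $\Theta_0$ with $[\Theta_0]=f\wedge f'$. It is enough to
show that the image of $\mu$ in the finite group $\sM/\sM_j$ is invariant
under translation by $2^j\Theta_0$. So let $\theta:\sM/\sM_j\to\CC^*$ be a
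character with $\theta(2^j\Theta_0)\neq1$. We must prove that
$\int\theta\,d\mu=0$. There are finitely many pairs
$(x_l,h_l)\in\sS_{i(l)}\times H_{i(l)}$ such that
$$\theta(2^j\Theta)=(-1)^{\sum_l[\Theta](x_l,h_l)}\quad\text{for all }
\Theta\in\sM,\qquad\sum_l(f\wedge f')(x_l,h_l)=1.$$

There exist arbitrarily large finite subgroups $W\subset\sV$ such that $\Psi$
is constant modulo $2^j$ on a coset of $W$. This is Hilbert's cube lemma: a
subset of density $\delta$ in a large finite $\F_2$-vector space meets its
translate by some non-zero vector in a set of density at least $\delta^2/2$,
and one can pass to the quotient by this vector and repeat. Fix such a $W$,
and put $s=j-1$.

We claim that for any linearly independent $\psi_1,\ldots,\psi_s\in W$ there
is $\psi\in\sV$ such that
\begin{equation}\label{minus}
\theta\big((\partial_\psi\partial_{\psi_1}\cdots
\partial_{\psi_s}\Psi)(\psi_0)\big)=-1\quad\text{for all }\psi_0\in\sV.
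\end{equation}
Let $\tilde x_l$ and $\tilde h_l$ be given by Proposition \ref{p:diff}. By that
proposition, we need $\psi$ with
$\sum_l\langle(\psi\cup\tilde x_l,0),\tilde h_l\rangle=1$. By Lemma
\ref{l:var}\,(2) for the module $N=\bigoplus_lM_{i(l),\La}$, it suffices to
find $\si,\tau\in\Ga_{KF}$ with
\begin{equation}\label{comm}
\sum_l\big(e(\tilde x_l(\si),\tilde h_l(\tau))
+e(\tilde x_l(\tau),\tilde h_l(\si))\big)=1.
\end{equation}

By Proposition \ref{p:diff}, for each $i'$ a basis of $H_{i'}$ can be lifted to
$\HH^1(\sG,M_{i',\La})$. The lifts are independent over $\La$ by Lemma
\ref{l:image}. They form a $\La$-basis, because d\'evissage bounds the order
of this group by $|H_{i'}|^{2^s}$. Choose $m,m'\in M_i$ with $e(m,m')=1$. Put
$\rho=t_1\cdots t_{s-1}$ and $\rho'=t_s$. Both lie in $I$, except that
$\rho=1$ when $j=2$. So Lemma \ref{l:image} applies to $(f,m,\rho)$ and to
$(f',m',\rho')$. Let $\si$ and $\tau$ be the elements it provides. For every
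lift $\tilde h\in\HH^1(\sG,M_{i,\La})$ of any $h\in H_i$ we then have
$$\tilde h(\si)\in m\otimes\rho\,(f(h)+I),\qquad
\tilde h(\tau)\in m'\otimes\rho'(f'(h)+I),$$
while the classes in $\HH^1(\sG,M_{i',\La})$ with $i'\neq i$ vanish at $\si$
and $\tau$. Since $\rho\rho'=t_1\cdots t_s$ is killed by $I$, the left hand
side of (\ref{comm}) equals $\sum_l(f\wedge f')(x_l,h_l)=1$. This proves the
claim.

Let $\sV'$ be a member of the sequence $(\sV_m)$ that contains $W$ and one
such $\psi$ for each independent $s$-tuple in $W$. Write $\Av$ for an average.
For any function $g:\sV'\to\CC$, the Cauchy--Schwarz inequality gives
$$\Big|\Av_{\psi_0\in\sV'}g(\psi_0)\Big|^2
\leq\Av_{\psi_0\in\sV'}\Big|\Av_{\psi_1\in W}g(\psi_0+\psi_1)\Big|^2
=\Av_{\psi_1\in W}\ \Av_{\psi_0\in\sV'}g(\psi_0+\psi_1)\overline{g(\psi_0)}.$$
Using this $s$ times, together with convexity, we obtain
$$\Big|\Av_{\psi_0\in\sV'}\theta(\Psi(\psi_0))\Big|^{2^s}\leq
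\Av_{\psi_1,\ldots,\psi_s\in W}\Big|\Av_{\psi_0\in\sV'}
\theta\big((\partial_{\psi_1}\cdots\partial_{\psi_s}\Psi)(\psi_0)\big)\Big|.$$
If $\psi_1,\ldots,\psi_s$ are independent, then by (\ref{minus}) translation
by $\psi$ changes the sign of the inner average, which is therefore zero. The
proportion of dependent tuples is at most $2^s/|W|$. In the limit we get
$|\int\theta\,d\mu|^{2^s}\leq2^s/|W|$, and $W$ is arbitrarily large. $\Box$

\section{Selmer classes with prescribed localisations}\label{s:selmer}

For $v\in S$ choose points $y_{v,n}\in A(\bar k_v)$ with $y_{v,1}=y_v$ and
$2y_{v,n+1}=y_{v,n}$. The cocycle $\zeta_v(\si)=(\si y_{v,n}-y_{v,n})_n$
represents the Kummer class of $2y_v\in A(k_v)$. It lies in $U_v$ and reduces
to $a|_{\Ga_v}$. Consider the compact set
$$\sZ=\{(\eps_v\zeta_v)_{v\in S}:\eps_v=\pm1\}+2U^0\ \subset U.$$

Let us call $(\Psi,u,z)\in\Omega\times P\times\sZ$ a {\em solution modulo
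$2^j$} if $\bar u=a$ and $\Psi u\equiv z\bmod2^j$. We call it {\em exact} if
$\Psi u=z$. Every triple with $\bar u=a$ is a solution modulo 2. The
{\em error} of a solution modulo $2^j$ is
$$\omega=\kappa(2^{-j}(\Psi u-z))\in H^*.$$
Lemma \ref{l:CT} applies to $\omega$, since $\Psi\equiv\Psi(\psi)\bmod2^{j+1}$
for some $\psi$. If $\omega=0$, then by (\ref{kappa}) we can change $u$ by an
element of $2^jP$, and $z$ by an element of $2^jU^0$, to obtain a solution
modulo $2^{j+1}$.

\begin{lem}\label{l:four}
There is a solution modulo $4$.
\end{lem}
{\em Proof.} By Proposition \ref{p:diff} with $s=0$, the map
$\psi\mapsto\Psi(\psi)-\Psi(0)$ is a homomorphism modulo 4. Its non-empty
fibres have positive density, so every $\Psi(\psi)$ is congruent modulo 4 to a
point of $\Omega$. Fix $u$ with $\bar u=a$. As $\psi$ and the signs vary, the
errors of the triples $(\Psi(\psi),u,(\eps_v\zeta_v))$ modulo 2 fill a coset of
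the subspace $\Pi\subset H^*$ spanned by the forms
$$h\mapsto\langle(\psi\cup a,0),h\rangle\quad(\psi\in\sV),\qquad
h\mapsto\inv_v(a\cup h)\quad(v\in S).$$
We need to show that this coset contains 0. By Lemma \ref{l:CT} all its
elements vanish on the span $C$ of the classes $a_i+c_i$. Hence
$C\subset\Pi^\perp$, and it suffices to prove that $\Pi^\perp\subset C$.

Let $h\in\Pi^\perp$. The class $a\cup h$ is locally trivial everywhere, so it
is trivial and Lemma \ref{l:var} applies. Since $a(\Ga_K)=M$, part (2) shows
that $h$ vanishes on the kernel of $a|_{\Ga_K}$. So on $\Ga_K$ we have
$h=\phi\circ a$ for some $\phi\in\End_G(M)=\F_2^r$. The classes $c_i$ vanish on
$\Ga_K$. After subtracting an element of $C$, we can therefore assume that
$h(\Ga_K)=0$.

Write $a\cup h=d\gamma$. By (\ref{gamma}), the restriction of $\gamma$ to
$\Ga'$ is a homomorphism. By Lemma \ref{l:var}\,(1) it has the form
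$\tau\mapsto e(a(\tau),m)$ for some $m\in M$. Let $\si\in\Ga$, $\tau\in\Ga'$
and $\tau'=\si\tau\si^{-1}$. Applying (\ref{gamma}) to $\tau'\si=\si\tau$
gives $\gamma(\tau')=\gamma(\tau)+e(a(\tau'),h(\si))$. Since
$a(\tau')=\si a(\tau)$, this says that
$$e(a(\tau'),\,h(\si)+\si m-m)=0.$$
By (\ref{onto}) we conclude that $h$ is a coboundary, so $h=0$. $\Box$

\begin{lem}\label{l:lift}
For $j\geq2$, every solution modulo $2^j$ is congruent modulo $2^j$ to an exact
solution.
\end{lem}
{\em Proof.} Let $\omega=\sum\omega_i$ be the error. By (III) we can choose
$f_i\in H_i^*$ which vanishes on $\HH^1(G,M_i)$ and has $f_i(a_i)=1$. Lemma
\ref{l:CT} gives $\omega_i(a_i)=0$, so
$(f_i\wedge\omega_i)(a,\cdot\,)=\omega_i$. Apply Proposition \ref{p:move} to
$f_i\wedge\omega_i$ for $i=1,\ldots,r$ in turn. This changes $\Psi$ by a
multiple of $2^j$ and makes the error zero. We thus get a solution modulo
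$2^{j+1}$ congruent to the given one modulo $2^j$. Now iterate and pass to the
limit, using that $\Omega$ and $\sZ$ are closed. $\Box$

\begin{theo}\label{t:selmer}
Suppose that all $\rk(A_i)$ are odd. Then there is $z=(z_v)\in\sZ$ with the
following property. For every $n\geq1$, and for all $\psi$ in a subset of $\sV$
of positive density, we have $\rk(A_i^\psi)=1$ for each $i$, and there is a
cocycle $\xi$ representing an element of $\varprojlim_m\Sel_{2^m}(A^\psi)$
such that
$$\bar\xi=a,\qquad\xi|_{\Ga_v}\equiv z_v\bmod2^n\quad\text{for all }v\in S.$$
\end{theo}
{\em Proof.} By (\ref{parity}), $\rk(A_i^\psi)$ is odd for all $\psi\in\sV$.
For $\Psi\in\Omega$, let $\Phi_i:P_i\to Q_i$ be its component and let $r_i$ be
the rank of $\Ker\Phi_i$. For large $m$, the kernel of $\Phi_i$ modulo $2^m$
has exactly $r_i$ cyclic factors of order $2^m$. Approximating $\Psi$ by some
$\Psi(\psi)$ and using (\ref{sel}) and Lemma \ref{l:par}, we see that $r_i$ is
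odd.

Exact solutions exist by Lemmas \ref{l:four} and \ref{l:lift}. Choose one,
$(\Psi,u,z)$, for which $\sum r_i$ is minimal. We claim that all $r_i$ are
equal to 1.

Suppose that $r_i\geq3$. Choose bases in which $\Phi_i$ is block diagonal, with
a block $\Phi^0$ of non-zero determinant and a zero block of size $r_i$. The
last $r_i$ basis vectors of $\bar P_i$ span a subspace $\sS'\subset\sS_i$. The
last $r_i$ coordinate forms on $\bar Q_i=\sS_i^*$ span a subspace
$\sS''\subset\sS_i$. As $r_i\geq3$, there are $x\in\sS'$ and $h\in\sS''$ such
that $a_i,x,h$ are linearly independent. Choose $f,f'\in H_i^*$ which vanish
at $a_i$ and satisfy $(f\wedge f')(x,h)=1$.

Let $j\geq3$. Proposition \ref{p:move} gives $\Psi+2^j\Theta\in\Omega$ with
$[\Theta]=f\wedge f'$. The triple $(\Psi+2^j\Theta,u,z)$ is a solution modulo
$2^j$ with zero error, so after adjusting $u$ and $z$ it is a solution modulo
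$2^{j+1}$. By Lemma \ref{l:lift} we can change $\Theta$ by an element of $2\sM$
so that $\Psi+2^j\Theta$ belongs to an exact solution. Now $[\Theta](x,h)=1$,
and $h$ annihilates $\kappa(\bar U)$. So the component $P_i\to Q_i$ of $\Theta$
has a unit entry $b$ in the position of the zero block. In the perturbed
matrix, the minor that borders $\Phi^0$ by the row and column of this entry is
congruent to $2^jb\det\Phi^0$ modulo $2^{2j}$. For large $j$ it is non-zero, so
$r_i$ decreases. For large $j$ no other $r_{i'}$ increases. This contradicts
minimality and proves the claim.

Thus $\Ker\Phi_i=\Z_2u_i$. Let $2^c$ be a common multiple of the non-zero
elementary divisors of all the $\Phi_i$. The set of $\psi$ with
$\Psi(\psi)\equiv\Psi\bmod2^{n+c}$ has positive density. For such $\psi$ the
rank of $\Ker\Phi_i(\psi)$ is at most 1. It is odd, so it equals 1. A generator
$u_i'$ is primitive and satisfies $\Phi_iu_i'\equiv0\bmod2^{n+c}$. After
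scaling it by a unit, we have $u'_i\equiv u_i\bmod2^n$. Lemma \ref{l:ker}
attaches to $u'=\sum u_i'$ a cocycle $\xi$ with $\bar\xi=a$ and
$D_\psi\xi=\Psi(\psi)u'\in U$. The latter is congruent to $\Psi u=z$ modulo
$2^n$. $\Box$

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $n$, $\ell$ and the neighbourhoods $O_v$ be given. Apply Theorem
\ref{t:selmer} with $n+1$ in place of $n$, and let $\sX\subset\sV$ be the
resulting set of positive density. Write $z_v=\eps_v\zeta_v+2dm_v$ with
$m_v\in T$.

\begin{lem}\label{l:point}
For each $\psi\in\sX$ the groups $A_i^\psi(k)$ have rank $1$, and there is
$y_\psi\in Y^\psi(k)$ such that $y_\psi-\eps_vy_v\in2^nA(k_v)$ for all
$v\in S$. The point $x_\psi=2y_\psi\in A^\psi(k)$ generates a Zariski dense
subgroup of $A^\psi$.
\end{lem}
{\em Proof.} By (F), each $A_i^\psi(k)$ has rank 1, and the class of $\xi$
comes from $A^\psi(k)\otimes\Z_2$. So $\xi\bmod2^{n+1}$ is the cocycle
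$\si\mapsto(-1)^{\psi(\si)}\si\tilde y-\tilde y$ for some
$\tilde y\in A(\bar k)$. Since $\bar\xi=a$, the point $y_\psi=2^n\tilde y$ lies
in $Y^\psi(k)$. Let $m_v'$ be the image of $m_v$ in $A[2^{n+1}]$. The
congruence $\xi|_{\Ga_v}\equiv z_v\bmod2^{n+1}$ means that
$$\tilde y-\eps_vy_{v,n+1}-2m'_v\in A(k_v).$$
Multiplying by $2^n$ gives $y_\psi-\eps_vy_v\in2^nA(k_v)$.

The $i$-th component of $x_\psi$ has Kummer class $\alpha_i\neq0$, and
$A^\psi(k)$ has no 2-torsion. So this component has infinite order. By (I) the
abelian varieties $A_i^\psi$ are simple over $k$. They are pairwise
non-isogenous, because an isogeny preserves the composition factors of the
2-torsion. Hence no proper abelian $k$-subvariety of $A^\psi$ contains a
non-zero multiple of $x_\psi$. $\Box$

\medskip

For the Archimedean places we use the following case of Waldschmidt's
algebraic subgroup theorem, see \cite{W83} and \cite[Thm.~4.1]{W88}. Any bound
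depending only on $d$ would be enough for us.

\begin{theo}[Waldschmidt]\label{t:W}
Let $B$ be an abelian variety of dimension $d$ over $\bar\Q\subset\CC$, and let
$V$ be a proper subspace of the Lie algebra of $B(\CC)$. Let $J$ be a finitely
generated subgroup of $B(\bar\Q)\cap\exp(V)$. Then there is an abelian
subvariety $B'\neq B$ such that the image of $J$ in $B/B'$ has rank at most
$2d^2$.
\end{theo}

Let $\TT$ be the neutral component of
$A(k\otimes_\Q\R)=\prod_{v|\infty}A(k_v)$. It is a compact torus, and it
contains $2A(k\otimes_\Q\R)$.

\begin{prop}\label{p:real}
Let $O\subset\TT$ be a non-empty open set. There is $\psi\in\sX$ such that the
subgroup generated by $2^n\ell x_\psi$ meets every translate of $O$.
\end{prop}
{\em Proof.} Choose a real trigonometric polynomial on $\TT$ which has positive
mean and is negative outside $O$. Let $\Xi$ be the finite set of non-trivial
characters occurring in it. If no character in $\Xi$ is trivial on a given
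closed subgroup, then the average of the polynomial over each coset is its
mean, so each coset meets $O$. Thus if the proposition fails, then for every
$\psi\in\sX$ some character in $\Xi$ kills $2^n\ell x_\psi$. Assume this.

Let $B=\prod_\iota A^\iota$, where $\iota$ ranges over the embeddings
$k\to\CC$. Then $\TT\subset A(k\otimes_\Q\CC)=B(\CC)$, and the Lie algebra of
$B(\CC)$ is the complexification of that of $\TT$. Let $L\subset\CC$ be a
Galois number field containing all the fields $\iota(k)$, over which all
endomorphisms of $B$ are defined. Every abelian subvariety of $B$ is then
defined over $L$. Let $d_\psi\in k^*/k^{*2}$ correspond to $\psi$. The image of
$x_\psi$ in $B(\CC)$ is an algebraic point $(x_\psi^\iota)_\iota$. By Lemma
\ref{l:point}, each $x_\psi^\iota$ generates a Zariski dense subgroup of
$A^\iota$. The group $\Gal(\bar\Q/L)$ acts on $x_\psi^\iota$ through the
quadratic character of $\iota(d_\psi)\in L^*/L^{*2}$.

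The homomorphisms $\sV\to L^*/L^{*2}$ given by
$$\psi\mapsto\iota(d_\psi),\qquad
\psi\mapsto\iota(d_\psi)\iota'(d_\psi)\quad(\iota\neq\iota')$$
have infinite image. Indeed, by Section \ref{s:dual} there are infinitely many
primes $\p$ of degree one, lying over rational primes $p$ unramified in $L$,
such that some $\psi\in\sV$ is ramified exactly at $\p$. Since $k_\p=\Q_p$, the
ideals of $L$ generated by the various $\iota(\p)$ are pairwise coprime. So
both images of $\psi$ have odd valuation at some prime above $p$.

The fibres of these homomorphisms therefore have density zero. As $\sX$ has
positive density, we can choose inductively $\psi_1,\psi_2,\ldots\in\sX$ such
that the classes $\iota(d_{\psi_l})$ are distinct for distinct pairs
$(\iota,l)$. Passing to a subsequence, we can assume that one character in
$\Xi$ kills all the points $2^n\ell x_{\psi_l}$. The neutral component of its
kernel is $\exp(V_0)$ for a real hyperplane $V_0$. So a non-zero multiple of
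each $x_{\psi_l}$ lies in $\exp(V)$, where $V=V_0\otimes\CC$.

On the other hand, let $B'\neq B$ be an abelian subvariety, and let
$\phi_\iota:A^\iota\to B/B'$ be the natural maps. The image of $x_{\psi_l}$ in
$(B/B')(\bar\Q)\otimes\Q$ is $\sum_\iota\phi_\iota(x_{\psi_l}^\iota)$. The terms
for distinct pairs $(\iota,l)$ lie in distinct eigenspaces of
$\Gal(\bar\Q/L)$. Some $\phi_\iota$ is non-zero, and for this $\iota$ all the
terms are non-zero, by Zariski density. So the images of the $x_{\psi_l}$ in
$B/B'$ are linearly independent. This holds for every $B'\neq B$. Taking more
than $2(\dim B)^2$ of the points, we contradict Theorem \ref{t:W}. $\Box$

\medskip

\noindent{\em End of proof of Theorem \ref{t:main}.} Apply Proposition
\ref{p:real} to an open neighbourhood $O\subset\prod_{v|\infty}O_v$ of 0 in
$\TT$, and let $\chi=(-1)^\psi$. Choose an integer $b_0$ divisible by $\ell$
with $b_0\equiv1\bmod2^{n+1}$. For $b'\in\Z$ put $b=b_0+2^{n+1}\ell b'$ and
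$$y=by_\psi=y_\psi+\tfrac{b-1}{2}\,x_\psi\ \in Y^\chi(k).$$
By Lemma \ref{l:point}, properties (i) and (iii) hold for every $b'$. At the
Archimedean places we have
$$(y-\eps_vy_v)_{v|\infty}
=(b_0y_\psi-\eps_vy_v)_{v|\infty}+b'\cdot2^n\ell x_\psi,$$
and the first term lies in $\TT$ by (i). By the choice of $\psi$ there is $b'$
for which this sum lies in $O$. This gives (ii). $\Box$

\end{document}
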